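\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cj}{\overline}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\let\Im\undefined\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of quasi-invariance for the cubic 4NLS]
{A short proof of the quasi-invariance of Gaussian measures for the cubic
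fourth order nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Oh, Sosoe, and Tzvetkov that the
Gaussian measures $\mu_s$, $s>\frac12$, are quasi-invariant under the cubic
fourth order nonlinear Schr\"odinger equation on the circle.
The proof rests on one inequality for quartic forms, obtained by a single
integration by parts in time.
For one choice of multiplier, the inequality bounds the space-time $L^4$-norm
of a solution. For another, it bounds the increment of the $H^s$-energy.
Liouville's theorem then gives the result for all $s>\frac12$ at once.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this note, we give an elementary proof of the optimal quasi-invariance
theorem of Oh, Sosoe, and Tzvetkov \cite{OST} for the cubic nonlinear
Schr\"odinger equation with fourth order dispersion.

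Whether a transformation preserves the null sets of a Gaussian measure is a
classical question in probability. Cameron and Martin \cite{CM} answered it
for translations, and Ramer \cite{Ra} gave a criterion for nonlinear maps.
Tzvetkov \cite{Tz} began its systematic study for the flows of Hamiltonian
PDEs. In that setting, one has to show that the quadratic form defining the
measure, although infinite almost surely, changes by only a finite amount
along the flow. For Schr\"odinger equations, this gain has to come from
dispersion. Our purpose is to show that quartic dispersion provides it at very
little cost.

\subsection{The equation}

The cubic fourth order nonlinear Schr\"odinger equation (4NLS) on
$\T=\R/(2\pi\Z)$ reads
\begin{equation}\label{4NLS}
i\dt u=\dx^4u\pm|u|^2u,\qquad u|_{t=0}=u_0.
\end{equation}
By a \emph{global solution} we mean a function
$u\in C(\R;L^2(\T))\cap L^4_{\mathrm{loc}}(\T\times\R)$ which satisfies
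\eqref{4NLS} in the sense of distributions.
The only fact about \eqref{4NLS} that we quote is the existence of the flow,
which is needed to state the theorem.

\begin{proposition}[{\cite[Proposition 1.1 and Appendix A]{OT}}]
\label{PROP:exist}
For either sign and every $u_0\in L^2(\T)$, the equation \eqref{4NLS} has a
global solution.
\end{proposition}

The solutions of \cite{OT} lie, locally in time, in a Fourier restriction
space contained in $L^4$, so they are global solutions in our sense.
Uniqueness in this class is part of Lemma~\ref{LEM:approx} below.
We write $\Phi(t)u_0=u(t)$.

\subsection{Quasi-invariance of \texorpdfstring{$\mu_s$}{the Gaussian measures}}

For $s>\frac12$, let $\mu_s$ be the law in $L^2(\T)$ of the random series
\begin{equation}\label{series}
\sum_{n\in\Z}\frac{g_n}{\jb{n}^s}e^{inx},\qquad \jb{n}=(1+n^2)^{1/2},
\end{equation}
where the real and imaginary parts of the $g_n$ are independent standard
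normal random variables. Formally,
$d\mu_s=Z^{-1}e^{-\frac12\|u\|_{H^s}^2}du$.
We prove the following result, which is \cite[Theorem 1.2]{OST}.

\begin{theorem}\label{THM:1}
Let $s>\frac12$ and $t\in\R$. For either sign in \eqref{4NLS}, the measures
$\Phi(t)_*\mu_s$ and $\mu_s$ are mutually absolutely continuous.
\end{theorem}

Oh and Tzvetkov \cite{OT} proved this for $s>\frac34$.
The range $\frac12<s\le\frac34$ was reached in \cite{OST} by an infinite
sequence of normal form reductions, indexed by trees, together with gauge
transformations and weighted Gaussian measures.
Debussche and Tsutsumi \cite{DT} then found a simpler method for the equation
with third order dispersion, and pointed out that it also applies to
\eqref{4NLS}. Forlano and Seong \cite{FS} extended it to every dispersion of
order at least two and every $s>\frac12$.
These two papers are the closest to ours, and their method gives the simplest
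earlier proof of Theorem~\ref{THM:1} that we know of.
It estimates the increment of the $H^s$-energy by a case analysis in the
frequencies. This uses Strichartz estimates and the $X^{s,b}$ theory of the
truncated equation, including persistence of regularity and convergence.
One then proves that the densities of the transported measures are bounded in
$L^p$; in \cite{FS} it is also shown that this last step can be replaced by a
localization taken from \cite{PTV}.

The proof below has no case analysis in the frequencies, no $X^{s,b}$
estimates, no auxiliary measures, and no probabilistic estimate beyond a
second moment. Let us describe the idea for $s\le1$.
For a solution $v$ of the truncated equation, both
\[
\frac{d}{dt}\|v\|_{H^s}^2
\qquad\text{and}\qquad
\text{the non-resonant part of }\ \|v\|_{L^4}^4
\]
are quartic forms in the Fourier coefficients of $v$. In both cases, the
multiplier divided by the phase function decays like the inverse square of the
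largest frequency. This decay is so strong that, after one integration by
parts in time, it suffices to measure the nonlinearity in $L^1(\T)$.
If $\|v(0)\|_{L^2}\le R$, we obtain in this way
\[
\Big|\|v(T)\|_{H^s}^2-\|v(0)\|_{H^s}^2\Big|+\int_0^T\|v\|_{L^4}^4\,dt
\le C(s,R,T)\bigg(1+\int_0^T\|v\|_{L^4}^2\,dt\bigg).
\]
The main point is that the fourth power on the left absorbs the square on the
right. Thus the estimate closes by itself, with no further normal form
reduction and no Strichartz estimate as an input. The same integration by
parts also handles $s>1$ and the convergence of the truncated dynamics.

\begin{remark}
Several ingredients are borrowed.
The factorization \eqref{phase} is \cite[Lemma 3.1]{OT}, and integration by
parts in time is used as in \cite{BIT,OT}.
Symmetrization combined with the double mean value theorem comes from the
$I$-method \cite{CKSTT} and was applied to quasi-invariance in \cite{FT,FS}.
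Working with the increment of the energy, rather than with its derivative at a
fixed time, follows \cite{DT}. Restricting the data to a Sobolev ball follows
\cite{PTV,FS}.
Periodic $L^4$-estimates go back to Zygmund \cite{Zy1} and Bourgain \cite{Bo},
and one for \eqref{4NLS} is proved in \cite{OT}. Our derivation is closer in
spirit to the interaction Morawetz identities of \cite{PV}.
The contribution of this note is the reduction of all the required estimates
to Lemma~\ref{LEM:NF}.
\end{remark}

\begin{remark}
The simplification relies on the strength of the dispersion, and we do not
recover the results of \cite{DT,FS} for equations of lower order.
Nor do we consider the dispersionless model treated in \cite{OST}, or the
renormalized equation with $s\le\frac12$, for which see \cite{OS,FTo}.
\end{remark}

\subsection{Organization of the paper}

Section~\ref{SEC:2} fixes notation.
In Section~\ref{SEC:3}, we deduce Theorem~\ref{THM:1} from an approximation
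lemma and an energy estimate. Both are proved in Section~\ref{SEC:4}.

\section{Notations}\label{SEC:2}

We give $\T$ the measure $dx/2\pi$ and write $f_n$ for the Fourier
coefficients of $f$, so that $\|f\|_{H^s}^2=\sum_n\jb{n}^{2s}|f_n|^2$.
For a time interval $I$, we put $L^p_I=L^p(\T\times I)$ and
$L^\infty_IH^s=L^\infty(I;H^s(\T))$.

Let $\PP_{\le N}$ be the projection onto
$E_N=\operatorname{span}\{e^{inx}:|n|\le N\}$, and let
$\PP_{>N}=\mathrm{Id}-\PP_{\le N}$. We use the theorem of M.~Riesz
\cite[Chapter VII]{Zy2}: for $f\in L^4(\T)$,
\begin{equation}\label{Riesz}
\sup_N\|\PP_{\le N}f\|_{L^4}\le C\|f\|_{L^4}
\qquad\text{and}\qquad
\lim_{N\to\infty}\|\PP_{>N}f\|_{L^4}=0.
\end{equation}
We also use the elementary inequality
\begin{equation}\label{cubic}
\big||z|^2z-|z'|^2z'\big|\le2\big(|z|^2+|z'|^2\big)|z-z'|,
\qquad z,z'\in\C.
\end{equation}

Constants never depend on $N$. The sign of the nonlinearity enters none of the
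estimates, and we write the proof with the $+$ sign.

\section{Proof of Theorem \ref{THM:1}: Quasi-invariance of
\texorpdfstring{$\mu_s$}{the Gaussian measures}}\label{SEC:3}

\subsection{Truncated dynamics}

Consider the ordinary differential equation on $E_N$
\begin{equation}\label{trunc}
i\dt v=\dx^4v+\PP_{\le N}(|v|^2v).
\end{equation}
It conserves $\|v\|_{L^2}$, so it has a global flow $\Phi_N(t)$.
It is Hamiltonian, with Hamiltonian
$\frac12\|\dx^2v\|_{L^2}^2+\frac14\|v\|_{L^4}^4$. By Liouville's theorem,
$\Phi_N(t)$ preserves the Lebesgue measure $dv$ on $E_N$.

\begin{lemma}\label{LEM:approx}
Let $u$ be a global solution to \eqref{4NLS} and let $t\in\R$. Then
$\Phi_N(t)\PP_{\le N}u_0\to u(t)$ in $L^2(\T)$ as $N\to\infty$.
\end{lemma}

In particular, global solutions are unique, and hence
$\Phi(t)^{-1}=\Phi(-t)$. Moreover, $\Phi(t)$ is Borel measurable, being a
pointwise limit of continuous maps.

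\subsection{Energy estimate}

The next proposition bounds the increment of the $H^s$-energy in terms of a
weaker norm of the initial data.

\begin{proposition}\label{PROP:energy}
Let $s\ge0$, $\s=\max(s-1,0)$, and $R,T>0$. There is $K=K(s,R,T)$ such that
\[
\Big|\|v(t)\|_{H^s}^2-\|v(0)\|_{H^s}^2\Big|\le K,\qquad |t|\le T,
\]
for every $N\in\N$ and every solution $v$ to \eqref{trunc} with
$\|v(0)\|_{H^\s}\le R$.
\end{proposition}

\subsection{A change of variables and the proof of Theorem \ref{THM:1}}

Fix $s>\frac12$ and $t\ne0$. Let $\s$ and $K=K(s,R,|t|)$ be as in
Proposition~\ref{PROP:energy}, and let $B_R=\{u:\|u\|_{H^\s}\le R\}$.
Since $s-\s=\min(s,1)>\frac12$, we have
\[
\int\|u\|_{H^\s}^2\,d\mu_s=2\sum_{n\in\Z}\jb{n}^{2\s-2s}<\infty.
\]
Therefore $\mu_s(B_R)\to1$ as $R\to\infty$.

By \eqref{series}, the image of $\mu_s$ under $\PP_{\le N}$ is
$Z_N^{-1}e^{-\frac12\|v\|_{H^s}^2}dv$, with $Z_N$ a normalizing constant.
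Let $\varphi\ge0$ be bounded and continuous on $L^2(\T)$.
Using in turn the inclusion $\PP_{\le N}B_R\subset B_R$,
Proposition~\ref{PROP:energy}, and Liouville's theorem, we obtain
\begin{align*}
\int_{B_R}\varphi\big(\Phi_N(t)\PP_{\le N}u\big)\,d\mu_s(u)
&\le Z_N^{-1}\int_{E_N\cap B_R}\varphi\big(\Phi_N(t)v\big)\,
   e^{-\frac12\|v\|_{H^s}^2}\,dv\\
&\le e^{K/2}Z_N^{-1}\int_{E_N}\varphi\big(\Phi_N(t)v\big)\,
   e^{-\frac12\|\Phi_N(t)v\|_{H^s}^2}\,dv\\
&=e^{K/2}\int\varphi(\PP_{\le N}u)\,d\mu_s(u).
\end{align*}
Let $N\to\infty$. Lemma~\ref{LEM:approx} and dominated convergence give
\[
\int_{B_R}\varphi\circ\Phi(t)\,d\mu_s\le e^{K/2}\int\varphi\,d\mu_s.
\]
Taking $\varphi=\max(0,1-k\dist(\cdot,S))$ and letting $k\to\infty$, we find
\[
\mu_s\big(B_R\cap\Phi(t)^{-1}(S)\big)\le e^{K/2}\mu_s(S)
\]
for every closed set $S\subset L^2(\T)$. The same then holds for every Borel
set $S$, because finite Borel measures on a metric space are inner regular
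with respect to closed sets.

If $\mu_s(S)=0$, we let $R\to\infty$ and obtain
$\mu_s(\Phi(t)^{-1}(S))=0$. Thus $\Phi(t)_*\mu_s\ll\mu_s$.
Applying this with $-t$ in place of $t$ and pushing forward by $\Phi(t)$ gives
$\mu_s\ll\Phi(t)_*\mu_s$. This proves Theorem~\ref{THM:1}, given
Lemma~\ref{LEM:approx} and Proposition~\ref{PROP:energy}. \qed

\section{Proofs of Proposition \ref{PROP:energy} and Lemma \ref{LEM:approx}:
One normal form reduction}\label{SEC:4}

Both \eqref{4NLS} and \eqref{trunc} are invariant under
$u(t)\mapsto\cj{u(-t)}$, so it is enough to consider $t\in[0,T]$.

\subsection{The normal form estimate}

Let $\Gamma$ be the set of $\bar n=(n_1,n_2,n_3,n_4)\in\Z^4$ with
$n_1-n_2+n_3-n_4=0$. For $\bar n\in\Gamma$, we write
\[
a=n_1-n_2,\qquad b=n_3-n_2,\qquad \jb{\bar n}=\max_j\jb{n_j},\qquad
[f]_{\bar n}=f_{n_1}\cj{f_{n_2}}f_{n_3}\cj{f_{n_4}}.
\]
Since $n_4=n_2+a+b$, every $h\in C^2(\R)$ satisfies
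\begin{equation}\label{DMVT}
h(n_1)-h(n_2)+h(n_3)-h(n_4)
=-ab\int_0^1\!\!\int_0^1h''(n_2+\theta a+\theta'b)\,d\theta\,d\theta'.
\end{equation}
For $h(\xi)=\xi^4$, the double integral equals $3(n_1+n_3)^2+a^2+b^2$.
As $\sum_jn_j^2=(n_1+n_3)^2+a^2+b^2$, this gives
\begin{equation}\label{phase}
\phi(\bar n):=n_1^4-n_2^4+n_3^4-n_4^4
=-ab\Big(\sum_{j=1}^4n_j^2+2(n_1+n_3)^2\Big).
\end{equation}
If $ab\ne0$, then at least two of the $n_j$ are non-zero. Hence
\begin{equation}\label{lower}
|\phi(\bar n)|\ge|ab|\,\jb{\bar n}^2.
\end{equation}

\begin{lemma}\label{LEM:NF}
Let $I$ be a compact interval, and let $f:I\to E_N$ be absolutely continuous,
with $i\dt f=\dx^4f+F$. Set
\[
A=\|f\|_{L^\infty_IL^2},\qquad D=\int_I\sup_n|F_n(t)|\,dt.
\]
If $m:\Gamma\to\C$ satisfies $|m(\bar n)|\le|ab|$, then
\[
\bigg|\int_I\sum_{\bar n\in\Gamma}m(\bar n)\,[f]_{\bar n}\,dt\bigg|
\le CA^3(A+D),
\]
where $C$ is an absolute constant.
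\end{lemma}

\begin{proof}
All sums are finite, and only terms with $ab\ne0$ occur. By the equation,
\[
\dt[f]_{\bar n}=-i\phi(\bar n)[f]_{\bar n}+r_{\bar n},
\]
where $r_{\bar n}$ is the sum of the four products obtained from
$[f]_{\bar n}$ by replacing one $f_{n_j}$ with $-iF_{n_j}$.
Thus, with $I=[t_0,t_1]$,
\begin{equation}\label{IBP}
\int_I\sum m\,[f]_{\bar n}\,dt
=\sum\frac{im}{\phi}\,[f]_{\bar n}\bigg|_{t_0}^{t_1}
-\int_I\sum\frac{im}{\phi}\,r_{\bar n}\,dt.
\end{equation}
By \eqref{lower}, $|m/\phi|\le\jb{\bar n}^{-2}$. Now $\jb{\bar n}^{-2}$ is at
most the product of any three of the numbers $\jb{n_j}^{-2/3}$, and any three
of the $n_j$ determine the fourth. So, for any sequence $(c_n)$ and any
$j\in\{1,2,3,4\}$,
\[
\sum_{\bar n\in\Gamma}\jb{\bar n}^{-2}|c_{n_j}|\prod_{k\ne j}|f_{n_k}|
\le\sup_n|c_n|\Big(\sum_n\jb{n}^{-2/3}|f_n|\Big)^3
\le CA^3\sup_n|c_n|,
\]
by the Cauchy--Schwarz inequality and $\sum_n\jb{n}^{-4/3}<\infty$.
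Taking $c_n=f_n$ bounds the boundary terms in \eqref{IBP} by $CA^4$.
Taking $c_n=F_n$ bounds the last term by $CA^3D$.
\end{proof}

\subsection{The space-time \texorpdfstring{$L^4$}{L4}-bound}

Let $f$ be as in Lemma~\ref{LEM:NF}. We have
$\|f\|_{L^4}^4=\sum_\Gamma[f]_{\bar n}$, and the terms with $ab=0$ add up to
$2\|f\|_{L^2}^4-\sum_n|f_n|^4$. Applying Lemma~\ref{LEM:NF} with
$m=\mathbf 1_{\{ab\ne0\}}$ to the other terms, we get
\begin{equation}\label{L4}
\|f\|_{L^4_I}^4\le2|I|A^4+CA^3(A+D).
\end{equation}

\begin{lemma}\label{LEM:L4}
If $v$ solves \eqref{trunc} and $\|v(0)\|_{L^2}\le R$, then
$\|v\|_{L^4_{[0,T]}}\le C(R,T)$.
\end{lemma}

\begin{proof}
Let $X=\|v\|_{L^4_{[0,T]}}^4$, which is finite. We use \eqref{L4} with $f=v$,
$F=\PP_{\le N}(|v|^2v)$, and $I=[0,T]$. Here $A\le R$ and
\[
D\le\int_0^T\big\||v|^3\big\|_{L^1}\,dt
\le R\int_0^T\|v\|_{L^4}^2\,dt\le R\sqrt{TX}.
\]
Therefore $X\le CR^4\big(1+T+\sqrt{TX}\big)$, which implies $X\le C(R,T)$.
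\end{proof}

\subsection{Proof of the energy estimate}

We now prove Proposition~\ref{PROP:energy}. From \eqref{trunc},
\[
\frac{d}{dt}\|v\|_{H^s}^2
=2\Im\sum_\Gamma\jb{n_4}^{2s}[v]_{\bar n}
=-\frac12\Im\sum_\Gamma\psi(\bar n)[v]_{\bar n},
\]
where
$\psi(\bar n)=\jb{n_1}^{2s}-\jb{n_2}^{2s}+\jb{n_3}^{2s}-\jb{n_4}^{2s}$.
The second equality holds because $[v]_{\bar n}$ is unchanged by
$n_1\leftrightarrow n_3$ and by $n_2\leftrightarrow n_4$, and is conjugated by
$(n_1,n_3)\leftrightarrow(n_2,n_4)$.

The function $h(\xi)=\jb{\xi}^{2s}$ satisfies
$|h''(\xi)|\les_s\jb{\xi}^{2\s}$, and in \eqref{DMVT} it is evaluated in the
convex hull of the $n_j$. On $\Gamma$, the second largest $|n_j|$ is at least
one third of the largest. Hence
\[
|\psi(\bar n)|\les_s|ab|\,\jb{\bar n}^{2\s}
\les_s|ab|\prod_{j=1}^4\jb{n_j}^\s.
\]
We may therefore apply Lemma~\ref{LEM:NF} on $I=[0,t]\subset[0,T]$, with $m$ a
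constant multiple of $\psi/\prod_j\jb{n_j}^\s$ and
\[
f_n=\jb{n}^\s v_n,\qquad
F_n=\mathbf 1_{\{|n|\le N\}}\jb{n}^\s(|v|^2v)_n.
\]

To bound $F_n$, let $\ell=\sum_{|k|<|n|/3}v_ke^{ikx}$. The $n$th Fourier
coefficient of $|\ell|^2\ell$ vanishes. So, by \eqref{cubic} and
\eqref{Riesz},
\[
|F_n|\le\jb{n}^\s\big\||v|^2v-|\ell|^2\ell\big\|_{L^1}
\les\jb{n}^\s\|v-\ell\|_{L^2}\|v\|_{L^4}^2
\les_s\|v\|_{H^\s}\|v\|_{L^4}^2.
\]
Lemma~\ref{LEM:L4} now gives $D\le C(s,R,T)A$, and Lemma~\ref{LEM:NF} yields
\begin{equation}\label{incr}
\Big|\|v(t)\|_{H^s}^2-\|v(0)\|_{H^s}^2\Big|
\le C(s,R,T)\,\|v\|_{L^\infty_{[0,T]}H^\s}^4.
\end{equation}

If $s\le1$, then $\s=0$, and the norm on the right is at most $R$ by the
conservation of mass. For $s>1$, we argue by induction on $\lceil s\rceil$.
Here $\s=s-1$, and $\|v(0)\|_{H^{\max(\s-1,0)}}\le R$. The proposition with
$\s$ in place of $s$ thus gives
$\|v\|_{L^\infty_{[0,T]}H^\s}^2\le R^2+K(\s,R,T)$.
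Inserting this into \eqref{incr} completes the proof. \qed

\subsection{Proof of the approximation lemma}

It remains to prove Lemma~\ref{LEM:approx}. This is the usual stability
argument, with \eqref{L4} in the role of the Strichartz estimate.
Let $v(t)=\Phi_N(t)\PP_{\le N}u_0$ and $w=\PP_{\le N}u-v$.
Then $w$ is an absolutely continuous curve in $E_N$, $w(0)=0$, and
\[
i\dt w=\dx^4w+\PP_{\le N}G,\qquad G=|u|^2u-|v|^2v.
\]

Let $I=[t_0,t_1]\subset[0,T]$, and set $A=\|w\|_{L^\infty_IL^2}$ and
$g=\|G\|_{L^{4/3}_I}$. We use \eqref{L4} with $f=w$, for which
$D\le\|G\|_{L^1_I}\le T^{1/4}g$. We also integrate the identity
$\frac{d}{dt}\|w\|_{L^2}^2=2\Im\int_\T G\cj w$. This gives
\[
\|w\|_{L^4_I}\les_TA+g
\qquad\text{and}\qquad
A^2\le\|w(t_0)\|_{L^2}^2+2g\|w\|_{L^4_I}.
\]
Substituting the first bound into the second, we obtain $C_0=C_0(T)$ such that
\begin{equation}\label{stab1}
A+\|w\|_{L^4_I}\le C_0\big(\|w(t_0)\|_{L^2}+g\big).
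\end{equation}

Next, let $V=2(|u|^2+|v|^2)$ and $\eps_N=\|\PP_{>N}u\|_{L^4_{[0,T]}}$.
By \eqref{Riesz} and dominated convergence, $\eps_N\to0$.
Since $u-v=w+\PP_{>N}u$, \eqref{cubic} and H\"older's inequality give
\begin{equation}\label{stab2}
g\le\|V\|_{L^2_I}\big(\|w\|_{L^4_I}+\eps_N\big).
\end{equation}
By Lemma~\ref{LEM:L4}, $\|V\|_{L^2_{[0,T]}}$ is bounded uniformly in $N$.
We can therefore divide $[0,T]$ into $J$ intervals $I$ on which
$C_0\|V\|_{L^2_I}\le\frac12$. The intervals may depend on $N$, but $J$ does
not. On each of them, \eqref{stab1} and \eqref{stab2} yield
\[
\|w\|_{L^\infty_IL^2}\le C_0\|w(t_0)\|_{L^2}+\eps_N.
\]
Starting from $w(0)=0$ and iterating, we conclude that for $0\le t\le T$,
\[
\|u(t)-v(t)\|_{L^2}
\le(1+C_0)^J\eps_N+\|\PP_{>N}u(t)\|_{L^2}\longrightarrow0
\]
as $N\to\infty$. This proves Lemma~\ref{LEM:approx}, and with it
Theorem~\ref{THM:1}. \qed

\begin{thebibliography}{99}

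\bibitem{BIT}
A.~Babin, A.~Ilyin, E.~Titi,
\emph{On the regularization mechanism for the periodic Korteweg--de Vries
equation}, Comm. Pure Appl. Math. 64 (2011), 591--648.

\bibitem{Bo}
J.~Bourgain,
\emph{Fourier transform restriction phenomena for certain lattice subsets and
applications to nonlinear evolution equations. I. Schr\"odinger equations},
Geom. Funct. Anal. 3 (1993), 107--156.

\bibitem{CM}
R.~Cameron, W.~Martin,
\emph{Transformations of Wiener integrals under translations},
Ann. of Math. 45 (1944), 386--396.

\bibitem{CKSTT}
J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, T.~Tao,
\emph{A refined global well-posedness result for Schr\"odinger equations with
derivative}, SIAM J. Math. Anal. 34 (2002), 64--86.

\bibitem{DT}
A.~Debussche, Y.~Tsutsumi,
\emph{Quasi-invariance of Gaussian measures transported by the cubic NLS with
third-order dispersion on $\mathbf T$},
J. Funct. Anal. 281 (2021), 109032; arXiv:2002.04899.

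\bibitem{FS}
J.~Forlano, K.~Seong,
\emph{Transport of Gaussian measures under the flow of one-dimensional
fractional nonlinear Schr\"odinger equations},
Comm. Partial Differential Equations 47 (2022), 1296--1337; arXiv:2102.13398.

\bibitem{FTo}
J.~Forlano, L.~Tolomeo,
\emph{Quasi-invariance of Gaussian measures of negative regularity for
fractional nonlinear Schr\"odinger equations}, arXiv:2205.11453.

\bibitem{FT}
J.~Forlano, W.~Trenberth,
\emph{On the transport of Gaussian measures under the one-dimensional
fractional nonlinear Schr\"odinger equations},
Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 36 (2019), 1987--2025;
arXiv:1812.06877.

\bibitem{OS}
T.~Oh, K.~Seong,
\emph{Quasi-invariant Gaussian measures for the cubic fourth order nonlinear
Schr\"odinger equation in negative Sobolev spaces},
J. Funct. Anal. 281 (2021), 109150; arXiv:2012.06732.

\bibitem{OST}
T.~Oh, P.~Sosoe, N.~Tzvetkov,
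\emph{An optimal regularity result on the quasi-invariant Gaussian measures
for the cubic fourth order nonlinear Schr\"odinger equation},
J. \'Ec. polytech. Math. 5 (2018), 793--841; arXiv:1707.01666.

\bibitem{OT}
T.~Oh, N.~Tzvetkov,
\emph{Quasi-invariant Gaussian measures for the cubic fourth order nonlinear
Schr\"odinger equation},
Probab. Theory Related Fields 169 (2017), 1121--1168; arXiv:1508.00824.

\bibitem{PTV}
F.~Planchon, N.~Tzvetkov, N.~Visciglia,
\emph{Transport of Gaussian measures by the flow of the nonlinear
Schr\"odinger equation}, Math. Ann. 378 (2020), 389--423; arXiv:1810.00526.

\bibitem{PV}
F.~Planchon, L.~Vega,
\emph{Bilinear virial identities and applications},
Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009), 261--290.

\bibitem{Ra}
R.~Ramer,
\emph{On nonlinear transformations of Gaussian measures},
J. Funct. Anal. 15 (1974), 166--187.

\bibitem{Tz}
N.~Tzvetkov,
\emph{Quasi-invariant Gaussian measures for one-dimensional Hamiltonian
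partial differential equations}, Forum Math. Sigma 3 (2015), e28.

\bibitem{Zy1}
A.~Zygmund,
\emph{On Fourier coefficients and transforms of functions of two variables},
Studia Math. 50 (1974), 189--201.

\bibitem{Zy2}
A.~Zygmund,
\emph{Trigonometric Series}, Vol.~I, 2nd ed., Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
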